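\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Forward Transfers and Merit in India]{Forward Transfers and Merit in India:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why is it best for merit to fill de-reserved positions last? Ayg\"un and Turhan (2026) prove that forward transfer merit-dominates every rule in a family that repeatedly converts vacant reserved positions into open ones. We give a short, self-contained proof of their theorem in full generality. The proof compares each category's new capacity with the number of positions it has just filled, instead of with its old capacity. A single comparison then covers all categories and all iterations, and no case analysis is needed. The same comparison gives a short proof of their result that every rule in the family is consistent, substitutable, and size monotonic.
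\end{abstract}

\maketitle

\section{Introduction}

An institution that opens its unfilled reserved positions to all applicants must decide when to fill them. If it fills them early, they may go to applicants who would otherwise have held reserved positions. This creates new vacancies, which call for new transfers. Two procedures that start from the same quotas can therefore end with different numbers of open positions, and this makes them hard to compare. In this paper we show that the comparison follows quickly from one fact: \textit{only vacant positions are ever moved}.

\subsection{Institutional Background}
India reserves positions for Scheduled Castes (SC), Scheduled Tribes (ST), Other Backward Classes (OBC), and Economically Weaker Sections (EWS). Under \textit{P.V. Indiresan v. Union of India} (2011), the qualifying score for OBC positions is set before admissions begin, and OBC positions that find no qualified applicant become open. \citet{AT2026}, henceforth AT, model the ways of carrying out this conversion by a family $\mathbb{A}$ of iterative rules. One of these, the \textbf{forward transfer} rule, fills all converted positions last.

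\section*{Overview of Results}

We reprove the main result of AT, their Theorem 4, which says that forward transfer merit-dominates every rule in $\mathbb{A}$ (Theorem \ref{thm:FT} below). We keep their reduction: it suffices to show that every rule retains the applicants selected before any transfer, and adds no more applicants than there were OBC vacancies at the outset.

The difficult part of their proof is retention. Their comparison lemma (Lemma 1 of AT) requires equal reserve capacities, so between two iterations it applies only to the steps that precede OBC. They therefore argue category by category. For OBC, they count the eligible applicants absorbed by earlier steps, derive a recursion for the OBC capacity, and treat separately the cases of one, two, and more than two iterations.

Our Lemma \ref{lem:pools} makes all of this unnecessary. It asks only that each new capacity be at least the number of positions \textit{filled} before. The transfer procedure meets this condition by definition, at the OBC step as at every other. Hence the set of applicants waiting at any given step shrinks from one iteration to the next. Retention and the bound on additions are both immediate consequences.

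We also reprove Theorem 5 of AT, on consistency, substitutability, and size monotonicity (Theorem \ref{thm:family} below). Their proof uses three further lemmas, including a characterization of the terminal number of transfers. Ours needs no further lemma.

Section \ref{sec:model} sets up the notation, and Section \ref{sec:family} defines the rules and states the theorems. Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:concl} closes. The Appendix contains the proofs, which rely on no outside result.

\section{Preliminaries}\label{sec:model}

An institution has $q^o$ open positions and $q^r$ positions for each reserve category $r\in R=\{SC,ST,OBC,EWS\}$. We abbreviate $q^{OBC}$ to $q$. Each applicant $i$ in a finite set $I$ has a score $\theta(i)$ and belongs to at most one reserve category. Scores are distinct. Scores, memberships, and the OBC qualifying score $\underline{\theta}^{OBC}$ are arbitrary and are held fixed. The \textbf{top $m$} of a set of applicants are its $m$ highest-scoring members, or all its members if it has fewer than $m$.

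\subsection{Choice Rules}
A choice rule $C$ selects a subset $C(A)$ of each $A\subseteq I$. It is
\begin{itemize}
\item \textbf{substitutable} if $A\setminus C(A)\subseteq B\setminus C(B)$ whenever $A\subseteq B$;
\item \textbf{size monotonic} if $|C(A)|\le |C(B)|$ whenever $A\subseteq B$;
\item \textbf{consistent} if $C(A\cup\{i\})=C(A)$ whenever $i\notin C(A\cup\{i\})$.
\end{itemize}
An assignment rule also records the type of position that each selected applicant receives. Both theorems concern only who is selected, so we work with the induced choice rules.

\subsection{Merit Comparison}
The criterion goes back to \citet{Gale1968}. A set $X$ \textbf{merit-dominates} a set $Y$, written $X\succeq^M Y$, if $|X|\ge|Y|$ and the $\ell$th highest score in $X$ is at least the $\ell$th highest score in $Y$ for each $\ell\le|Y|$. One rule merit-dominates another if this relation holds between their selections from every $A\subseteq I$.

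\section{De-reservation under Exogenous Eligibility}\label{sec:family}

\subsection{The Family of Transfer Rules}
Given an ordering $(c_1,c_2,c_3,c_4)$ of $R$, positions are filled in ten steps, in the precedence order
\[
Open - T_1 - c_1 - T_2 - c_2 - T_3 - c_3 - T_4 - c_4 - T_5 .
\]
The steps $T_1,\dots,T_5$ hold the converted OBC positions. Let $E_k$ be the set of applicants eligible at Step $k$. Everyone is eligible at $Open$ and at each $T_j$. At a reserve step, the eligible applicants are the members of that category, who in the case of OBC must also score at least $\underline{\theta}^{OBC}$.

The \textbf{run} on $A$ with capacities $x\in\mathbb{Z}_+^{10}$ starts from the \textbf{pool} $P_0=A$. Step $k$ selects the top $x_k$ of $P_{k-1}\cap E_k$, and the rest of $P_{k-1}$ form the pool $P_k$. The number of positions filled at Step $k$ is thus
\begin{equation}\label{eq:filled}
s_k=\min\{x_k,\ |P_{k-1}\cap E_k|\},
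\end{equation}
and the run as a whole selects $A\setminus P_{10}$.

\begin{definition}\label{def:scheme}
A \textbf{transfer scheme} is a list $f=(f_1,\dots,f_5)$ of nondecreasing functions from $\{0,\dots,q\}$ to $\mathbb{Z}_+$ with $\sum_j f_j(v)=v$ for every $v$.\footnote{This is equivalent to Definition 13 of AT, because nonnegative integer increments that sum to one all lie in $\{0,1\}$.}
\end{definition}

Let $x(v)$ be the capacity vector after $v$ transfers. The four \textbf{fixed steps}, $Open$, SC, ST, and EWS, keep their quotas. Of the six \textbf{flexible steps}, OBC has capacity $q-v$ and $T_j$ has capacity $f_j(v)$. The flexible capacities always sum to $q$.

\subsection*{The Rule Induced by a Transfer Scheme}
Given $A\subseteq I$, set $v_1=0$.

\smallskip
\noindent\textbf{Iteration $n$.} Perform the run on $A$ with capacities $x(v_n)$. If it leaves $\kappa_n$ OBC positions vacant, set $v_{n+1}=v_n+\kappa_n$.
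\smallskip

The procedure stops at the first iteration with $\kappa_n=0$. There is such an iteration, since $v_n$ increases strictly until then and never exceeds $q$. The assignment rule $\eta^f$ returns the outcome of that iteration, and $C^f(A)$ denotes the selected set. The family $\mathbb{A}$ consists of all the rules $\eta^f$. The \textbf{forward transfer} rule $\eta^{FT}$ has $f(v)=(0,0,0,0,v)$, and the \textbf{backward transfer} rule has $f(v)=(v,0,0,0,0)$.

\begin{example}\label{ex:main}
Let $(q^o,q^{SC},q^{OBC})=(1,1,3)$, with the other quotas zero. Six applicants are listed below in decreasing order of score, and both OBC applicants qualify.
\[
\begin{array}{c|cccccc}
\text{Applicant} & i_1 & i_2 & i_3 & i_4 & i_5 & i_6\\ \hline
\text{Category} & \text{general} & OBC & SC & \text{general} & SC & OBC
\end{array}
\]
Iteration 1 selects $H=\{i_1,i_2,i_3,i_6\}$ and leaves one OBC position vacant. Forward transfer gives that position to $i_4$. Under backward transfer it goes to $i_2$, so a second OBC position falls vacant. In Iteration 3, $T_1$ selects $i_2$ and $i_3$, SC selects $i_5$, and OBC selects $i_6$. Backward transfer thus moves two positions but adds only one applicant to $H$, and she ranks below $i_4$.
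\end{example}

\subsection{Merit-Optimality and Properties of the Choice Rules}

The comparison in Example \ref{ex:main} holds in general.

\begin{theorem}[AT, Theorem 4]\label{thm:FT}
For every transfer scheme $f$ and every $A\subseteq I$,
\[
C^{FT}(A)\succeq^M C^f(A).
\]
This holds whether or not the two rules order the reserve categories in the same way.
\end{theorem}

The reason is that moving vacant positions can only shrink the pools. Since the final pool shrinks, nobody selected in Iteration 1 is rejected later. Since the other pools shrink, no fixed step fills more positions than it did at first, so only the initial OBC vacancies can enlarge the selected set. Forward transfer gives these vacancies to the best applicants who were left out.

\begin{remark}\label{rem:monotone}
The monotonicity in Definition \ref{def:scheme} cannot be dropped. In Example \ref{ex:main}, let $f(1)=(1,0,0,0,0)$ and $f(v)=(0,0,0,0,v)$ for $v\ne1$. The second update now moves the position held by $i_2$. Iteration 3 selects $\{i_1,\dots,i_5\}$, and the forward transfer selection does not merit-dominate this set.
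\end{remark}

\begin{remark}\label{rem:several}
The proof also applies when several reserve categories, such as OBC and EWS, pass their vacancies to the steps $T_j$, provided that transferred positions stay where they are placed. One counts all these categories as flexible and reads $q$ and $\kappa_n$ as their total quota and their total number of vacancies.
\end{remark}

The second theorem supplies the conditions under which deferred acceptance is stable and strategy-proof for applicants \citep{HM2005,AS2013}.

\begin{theorem}[AT, Theorem 5]\label{thm:family}
For every transfer scheme $f$, the choice rule $C^f$ is substitutable, size monotonic, and consistent.
\end{theorem}

Here the shrinking pools show that the cuts in OBC capacity never bind. Once the cuts are ignored, all capacities are nondecreasing in the number of transfers, and two applicant sets can be compared iteration by iteration.

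\section{Related Literature}\label{sec:lit}

The closest work is AT. The model, both theorems, and the reduction of Theorem \ref{thm:FT} to statement \eqref{eq:shape} below are theirs, and we know of no other proof that covers the whole family. Our Lemma \ref{lem:pools} is proved by the same induction over steps as their Lemmas 1 and 2. The difference lies in the hypothesis. Their Lemma 2 does allow a reserve capacity to fall, but only if the step is known to exhaust its eligible applicants in the \textit{new} run, which for retention is the very point at issue. Our hypothesis involves only the new capacities and the outcome of the \textit{old} run.

\citet{AT2021} compare forward with backward transfers on merit. \citet{AT2023} study the backward transfer rule as an alternative to the repeated runs of deferred acceptance used by \citet{Baswana2019}. Capacity transfers originate with \citet{Westkamp2013}, and the role of the precedence order is analyzed by \citet{KS2016} and \citet{DKPS2018}. \citet{AT2026b} use matroids to reprove a different merit-optimality theorem, which concerns horizontal reservations.

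That additional positions benefit applicants is a classical comparative static \citep{KC1982,GS1985}, and \citet{AvT2021} prove a version with capacity transfers. Lemma \ref{lem:pools} combines an elementary case of it with the fact that deleting a vacant position changes nothing. We claim no novelty for either ingredient. Our contribution is the observation that together they describe the entire update between two iterations. That substitutability and size monotonicity imply consistency is also known \citep[see][]{AS2013}, and we repeat the short argument.

\section{Conclusion}\label{sec:concl}

The rules in $\mathbb{A}$ differ in how many positions they transfer and in how long they take to stop. Neither quantity has to be tracked in order to compare them with forward transfer. It is enough that they move only vacant positions, and the same fact underlies their compatibility with deferred acceptance.

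\newpage
\section{Appendix}

\section*{Proof of Theorem \ref{thm:FT}}

\begin{lemma}\label{lem:pools}
Consider two runs with the same precedence order, the second marked by primes. If $P'_0\subseteq P_0$ and $x'_k\ge s_k$ for every $k$, then $P'_k\subseteq P_k$ for every $k$.
\end{lemma}

\begin{proof}
Assume inductively that $P'_{k-1}\subseteq P_{k-1}$. A member of $P'_{k-1}$ whom the first run selects at Step $k$ is among the top $s_k$ of $P_{k-1}\cap E_k$. She is therefore among the top $x'_k$ of the subset $P'_{k-1}\cap E_k$, and the second run selects her too. Hence $P'_k\subseteq P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FT}]
Let $H$ be the set selected in Iteration 1, and let $\kappa=\kappa_1$. These depend neither on $f$, since $f(0)=0$, nor on the order of the reserve categories, since the categories are disjoint.

Each update cuts the OBC capacity to the number of OBC positions just filled. It lowers no other capacity, because every $f_j$ is nondecreasing. So Lemma \ref{lem:pools} applies to consecutive iterations:
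\begin{equation}\label{eq:shrink}
\text{each pool $P_k$ weakly shrinks from one iteration to the next.}
\end{equation}
For $k=10$, this gives $H\subseteq C^f(A)$. By \eqref{eq:filled} and \eqref{eq:shrink}, the fixed steps never select more than the $|H|-(q-\kappa)$ applicants they select in Iteration 1. The flexible steps select at most $q$. Therefore,
\begin{equation}\label{eq:shape}
C^f(A)=H\cup D\quad\text{for some } D\subseteq A\setminus H \text{ with } |D|\le\kappa .
\end{equation}

Under forward transfer, the run with capacities $x(\kappa)$ repeats Steps 1--9 of Iteration 1, since these steps have lost only vacant positions and gained none. It leaves no OBC vacancy, so it is final. Hence $C^{FT}(A)=H\cup D^*$, where $D^*$ is the top $\kappa$ of $A\setminus H$.

Finally, let $z$ be the $\ell$th highest score in $H\cup D$, and let $m$ members of $A\setminus H$ score at least $z$. The set $D^*$ contains $\min\{\kappa,m\}$ of them, and $D$ contains no more. So $H\cup D^*$ also has at least $\ell$ members who score at least $z$. As this holds for every $\ell\le|H\cup D|$, we have $C^{FT}(A)\succeq^M C^f(A)$.
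\end{proof}

\section*{Proof of Theorem \ref{thm:family}}

\begin{proof}
Let the procedure continue after it stops, so that it repeats its last iteration forever. Let $\hat x(v)$ be $x(v)$ with the OBC capacity restored to $q$. Every coordinate of $\hat x(v)$ is nondecreasing in $v$.

Iteration $n$ has the same pools under $\hat x(v_n)$ as under $x(v_n)$. Indeed, if $v_n=0$, the two vectors are equal. If $v_n>0$, then Iteration 1 had an OBC vacancy, so no eligible OBC applicant remained after its OBC step. By \eqref{eq:shrink}, none remains after that step in Iteration $n$ either, and the restored positions go unused.

Now let $A\subseteq B$, and suppose that $v_n(A)\ge v_n(B)$, as is the case for $n=1$. Then $\hat x(v_n(A))\ge\hat x(v_n(B))$. By Lemma \ref{lem:pools}, in Iteration $n$,
\begin{equation}\label{eq:nested}
\text{each pool for $A$ is contained in the corresponding pool for $B$.}
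\end{equation}
By \eqref{eq:filled}, with OBC capacity $q$ in both runs, the OBC step selects no more applicants from $A$ than from $B$. Since $v_{n+1}$ equals $q$ minus the number selected at that step, $v_{n+1}(A)\ge v_{n+1}(B)$. By induction, \eqref{eq:nested} holds for all $n$. Take $n$ so large that both procedures have stopped.

\smallskip
\noindent\textit{Substitutability.} For the final pools, \eqref{eq:nested} reads $A\setminus C^f(A)\subseteq B\setminus C^f(B)$.

\smallskip
\noindent\textit{Size monotonicity.} This is clear if $C^f(B)=B$. Otherwise some member of $B$ is rejected, so every $T_j$ is full in the run on $B$. By the stopping rule, all $q-v_n(B)$ OBC positions are filled as well. The flexible steps thus select exactly $q$ applicants from $B$, and they select at most $q$ from $A$. By \eqref{eq:filled} and \eqref{eq:nested}, each fixed step selects no more from $A$ than from $B$. Hence $|C^f(A)|\le|C^f(B)|$.

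\smallskip
\noindent\textit{Consistency.} If $B=A\cup\{i\}$ and $i\notin C^f(B)$, then $C^f(B)\subseteq A$. Substitutability gives $C^f(B)\subseteq C^f(A)$, and size monotonicity forces equality.
\end{proof}

\end{document}
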